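\documentclass[11pt]{article}
\usepackage{amsmath}

\begin{document}
\title{A sum rule for the four-quark content of light scalar mesons without SU(3) symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For any strange quark mass, a normalized overlap $C$ of the scalar amplitudes in semileptonic $D^+$ and $D_s^+$ decays, taken at equal recoil momentum, is 0 for two-quark scalar mesons and 1 for a tetraquark nonet. The rule uses isospin and the Zweig rule at the weak vertex only. It does not depend on the masses, widths or mixing angles of the mesons. For an arbitrary mixture of two-quark and four-quark states, we find all the constraints that $C$ and the L\"u--Wang ratio $R$ place on the four-quark fractions of the produced states. In particular, each fraction is at least $C$. In the SU(3) limit $C=(R-1)^2/(R+1)$, which contains the known values $R=1$ and $R=3$. The errors from a finite mass range and from Zweig rule violation are bounded. A measurement requires S-wave spectra in bins of the recoil momentum.
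\end{abstract}

Half a century after the discovery of $a_0\equiv a_0(980)$ and $f_0\equiv f_0(980)$, there is no agreement on what these mesons and the broad $\sigma$ are made of. They have been described as $q\bar q$ states, compact tetraquarks~\cite{Jaffe}, meson molecules~\cite{WI} and mixtures of these~\cite{Pelaez}. A test which separates these pictures without a model of the hadronic dynamics is therefore valuable.

L\"u and Wang~\cite{LW,WL} proposed such a test in semileptonic decays. In the SU(3) limit, the ratio $R$ of the rates for $D^+\to(\sigma,f_0)l^+\nu$ and $D^+\to a_0^0l^+\nu$ is 1 for two-quark mesons and 3 for tetraquarks. BESIII has quoted $R>2.7$~\cite{BES19}. However, the value 3 requires that $s\bar s$ and $u\bar u$ pairs are created equally easily, and the light $\sigma$ has much more phase space than $a_0$. For mixtures of the two pictures, Ref.~\cite{WL} concluded that the three rates cannot determine the composition.

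Later studies use more decays, together with more hadronic input. Stone and Zhang~\cite{SZ} compare $B^0$ and $B_s$ decays, assuming unmixed tetraquarks and using form factor ratios. Hsiao et al.~\cite{Hsiao} fit $D$ and $D_s$ decays with the mixing angles and an SU(3) relation as inputs. Line shapes have been treated with unitary amplitudes~\cite{AKS,SO,DHK}. Four-quark admixtures have been studied in a linear sigma model~\cite{Fariborz} and in light-cone sum rules~\cite{Gao}.

In this work we derive a rule which needs neither SU(3) symmetry, nor narrow resonances, nor a separation of $\sigma$ from $f_0$, and which remains informative for mixtures. It concerns the overlap of the states produced from $D^+$ and from $D_s^+$. Three of its ingredients are known from other problems. Sum rules at fixed three-momentum are standard in heavy quark physics~\cite{BSUV}. Products of strange and nonstrange amplitudes, summed over channels, have been used to study Zweig rule violation in the vacuum~\cite{Mou}. The coherence of four-quark $f_0$ and $a_0$ was exploited for nonleptonic decays in Ref.~\cite{MPR}. We are not aware of an earlier statement of the sum rule or of the bounds given below.

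We first remove the phase space problem. In the rest frame of a charmed meson of mass $M$, let a $J^P=0^+$ hadronic system $X$ in channel $h$ have energy $E$ and momentum $p$ along the $z$ axis. Only the axial current contributes, and up to a phase
\[
\langle X|A^\mu|D\rangle=f_+^h\,(P_D+P_X)^\mu+f_-^h\,q^\mu ,\qquad q^\mu=(M-E,0,0,-p).
\]
For massless leptons the rate is
\[
\frac{d^2\Gamma_h}{ds\,dq^2}=\frac{G_F^2|V|^2p^3}{24\pi^3}\,\rho_h(s)\,|f_+^h|^2 ,
\]
where $V$ is the CKM element. The phase space density $\rho_h$ is normalized to $\delta(s-m^2)$ for a stable meson. Since $s=E^2-p^2$ and $q^2=(M-E)^2-p^2$, we have $ds\,dq^2=4Mp\,dE\,dp$, and
\begin{equation}
\frac{d^2\Gamma_h}{dE\,dp}=\frac{G_F^2|V|^2Mp^4}{6\pi^3}\,|F^h(E)|^2,\qquad F^h\equiv\sqrt{\rho_h}\,f_+^h .
\label{rate}
\end{equation}
At fixed $p$ the prefactor is independent of the hadronic mass.

Consider the operator $O=\partial^0A^z-\partial^zA^0$. It is a local quark bilinear with the same quark-line diagrams as the current. Its matrix element is $2Mp\,f_+^h$ up to a phase, because $f_-^h$ cancels. The factor $\sqrt{\rho_h}$ converts covariant states into outgoing states $|h,E\rangle$ normalized to $\delta(E-E')$. Hence
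\begin{equation}
F^h(E)=\langle h,E|\Phi\rangle ,
\end{equation}
where $\Phi$ is the scalar part of $O|D\rangle/(2Mp)$ at momentum $p$. One and the same vector $\Phi$ generates the whole mass spectrum.

We denote by $\Phi_u$, $\Phi_d$ and $\Phi_s$ the vectors for $D^0$, $D^+$ and $D_s^+$ at the same $p$. The weak quark and the spectator form the pairs $d\bar u$, $d\bar d$ and $s\bar s$, respectively. A picture of the scalar mesons specifies which Fock states are retained in these vectors. We make three assumptions.
\begin{enumerate}
\item[(i)] The scalar amplitudes are generated by normalizable vectors $\Phi_j$ containing at most two quarks and two antiquarks, with any number of gluons.
\item[(ii)] The vertex obeys the Zweig rule. For a source $i\bar j$, every Fock component contains a quark $i$ and an antiquark $\bar j$.
\item[(iii)] The vertex conserves isospin.
\end{enumerate}
These are the assumptions behind the quark diagrams of Ref.~\cite{LW}, and they are not theorems of QCD. We assume nothing about the subsequent strong interaction except that the outgoing states are complete. Completeness gives
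\begin{equation}
N_j\equiv\sum_h\int dE\,|F_j^h|^2=\|\Phi_j\|^2,\qquad
K\equiv\sum_h\int dE\,F_s^{h*}F_d^h=\langle\Phi_s|\Phi_d\rangle ,
\label{closure}
\end{equation}
where stable states enter as discrete terms. The right-hand sides do not contain the Hamiltonian. Masses, widths, $\sigma$--$f_0$ mixing, mixing with heavier scalars and even $a_0$--$f_0$ mixing only redistribute the integrands.

We now decompose the vectors by flavor. Two Fock sectors contain exactly one light quark and one light antiquark, one without and one with an additional $s\bar s$ pair. In either sector the most general isospin-covariant state for a light source $i\bar j$ is
\[
|i\bar j\rangle\otimes\alpha+\delta_{ij}\,\bigl(|u\bar u\rangle+|d\bar d\rangle\bigr)\otimes\gamma ,
\]
where $\alpha$ and $\gamma$ carry all the remaining labels. For the source $d\bar d$, the term $|u\bar u\rangle\otimes\gamma$ has no $d$ quark, so (ii) forces $\gamma=0$. The vector $\Phi_s$ is an isoscalar, and by (ii) it always contains an $s\bar s$ pair. With $n\bar n=(u\bar u+d\bar d)/\sqrt2$, the general form is therefore
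\begin{align}
\Phi_u&=|d\bar u\rangle\,\alpha_2+|d\bar u\,s\bar s\rangle\,\alpha_4+\chi_1^- ,\nonumber\\
\Phi_d&=|d\bar d\rangle\,\alpha_2+|d\bar d\,s\bar s\rangle\,\alpha_4+(\chi_0+\chi_1^0)/\sqrt2 ,\label{fock}\\
\Phi_s&=|s\bar s\rangle\,\beta_2+|n\bar n\,s\bar s\rangle\,\beta_4+\chi_s .\nonumber
\end{align}
Here $\chi_0$ and $\chi_1$ are nonstrange four-quark states of isospin 0 and 1, with $\|\chi_1^-\|=\|\chi_1^0\|\equiv\|\chi_1\|$. The state $\chi_s$ has flavor $ss\bar s\bar s$. No relation between these states, or between the $\alpha$'s and the $\beta$'s, is assumed.

Let $\Phi_0$ be the isoscalar part of $\sqrt2\,\Phi_d$, and let $N_0=\|\Phi_0\|^2$. Different sectors are orthogonal, so that
\begin{align}
N_u&=\|\alpha_2\|^2+\|\alpha_4\|^2+\|\chi_1\|^2 ,\nonumber\\
N_0=2N_d-N_u&=\|\alpha_2\|^2+\|\alpha_4\|^2+\|\chi_0\|^2 ,\nonumber\\
N_s&=\|\beta_2\|^2+\|\beta_4\|^2+\|\chi_s\|^2 ,\label{norms}\\
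\sqrt2\,K=\langle\Phi_s|\Phi_0\rangle&=\langle\beta_4|\alpha_4\rangle .\nonumber
\end{align}
The last line is the central observation. The $D^+$ and $D_s^+$ vectors share only one sector, the four-quark one with hidden strangeness. Moreover, the wave function $\alpha_4$ which enters the overlap is also produced in $D^0$ decay.

The overall sizes of the $D$ and $D_s$ vertices are unknown. Taking $N_u,N_0,N_s>0$, we form the two combinations in which they cancel,
\begin{equation}
R\equiv\frac{N_0}{N_u},\qquad C\equiv\frac{2|K|^2}{N_uN_s}.
\label{def}
\end{equation}
The first is the ratio of Ref.~\cite{LW}, now taken at fixed recoil.

In the two-quark picture only $\alpha_2$ and $\beta_2$ are present, which gives $R=1$ and $C=0$. A tetraquark nonet has a single hidden-strange configuration $\psi$, common to both isospins, and the isoscalar $[ud][\bar u\bar d]$. Thus $\alpha_4=a\psi$, $\beta_4=y\psi$ and $\chi_0=x\,[ud][\bar u\bar d]$ with normalized states, and all other components vanish. The amplitudes $a$, $x$ and $y$ are arbitrary. Equation~(\ref{norms}) gives $N_u=|a|^2$, $N_s=|y|^2$ and $\sqrt2K=y^*a$. We obtain the sum rule
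\begin{equation}
C=\left\{\begin{array}{ll}0&\mbox{two-quark},\\[2pt] 1&\mbox{tetraquark nonet},\end{array}\right.
\label{rule}
\end{equation}
to all orders in the strange quark mass.

In contrast, the tetraquark value $R=1+|x/a|^2$ equals 3 only for the SU(3) relation $|x|^2=2|a|^2$. Since $\chi_0$ does not enter $C$, the value $C=1$ also holds for $K\bar K$ molecules with a common wave function, whatever the nonstrange four-quark structure of $\sigma$. This case was outside the method of Ref.~\cite{WL}.

For mixtures, we define the four-quark fractions of the three produced states,
\begin{equation}
w_1=1-\frac{\|\alpha_2\|^2}{N_u},\qquad
w_0=1-\frac{\|\alpha_2\|^2}{N_0},\qquad
w_s=1-\frac{\|\beta_2\|^2}{N_s}.
\end{equation}
They include any direct production of meson pairs. Let $t=\|\alpha_4\|^2/N_u$. From Eq.~(\ref{norms}) we have $t\le w_1$, $t\le Rw_0$ and $\|\beta_4\|^2\le w_sN_s$. The Schwarz inequality for $\langle\beta_4|\alpha_4\rangle$ gives $C\le t\,w_s$. Therefore every mixture satisfies
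\begin{equation}
1-w_1=R\,(1-w_0),\qquad C\le w_s\,\min(w_1,Rw_0).
\label{region}
\end{equation}

There are no further constraints. To see this, take any $R>0$, $C\ge0$ and $w_0,w_1,w_s\in[0,1]$ obeying Eq.~(\ref{region}). Set $N_u=N_s=1$ and $t=\min(w_1,Rw_0)$, and choose
\begin{align*}
&\|\alpha_2\|^2=1-w_1,\qquad \|\alpha_4\|^2=t,\qquad \|\chi_1\|^2=w_1-t,\qquad \|\chi_0\|^2=Rw_0-t,\\
&\|\beta_2\|^2=1-w_s,\qquad \beta_4=(\sqrt C/t)\,\alpha_4,\qquad \|\chi_s\|^2=w_s-C/t .
\end{align*}
If $t=0$, then $C=0$, and we take $\beta_4=0$ and $\|\chi_s\|^2=w_s$. All the squared norms are nonnegative, and Eq.~(\ref{norms}) returns the given $R$ and $C$.

The norms of $\chi_0$ and $\chi_1$ can indeed be chosen independently without violating (ii). For a source $i\bar j$, with $k$ summed over $u$ and $d$, the state $\sum_k[ik][\bar j\bar k]$ is a pure isoscalar, while $\sum_k\{ik\}[\bar j\bar k]$ is traceless and hence a pure isovector. Square brackets and braces denote flavor antisymmetrization and symmetrization. Both states contain $i$ and $\bar j$. This completes the construction.

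Now put $\mu=\min(1,R)$. The equality in Eq.~(\ref{region}) implies $\min(w_1,Rw_0)=w_1-1+\mu$. Using $w_s\le1$ and $w_1\le1$ in turn, we find $C\le\mu$ and
\begin{equation}
w_1\ge 1-\mu+C,\qquad w_0\ge1-\frac{\mu-C}{R},\qquad w_s\ge\frac{C}{\mu}.
\label{bounds}
\end{equation}
Each right-hand side is at least $C$. The first two bounds are attained with $w_s=1$, and the third with $w_0=w_1=1$, so none can be improved.

These bounds show what the new ratio adds. For any $R\ge1$, Eq.~(\ref{region}) with $C=0$ allows $w_1=w_s=0$. Without SU(3) symmetry, even $R=3$ is thus compatible with purely two-quark production in $D^0$ and $D_s^+$ decays. On the other hand, $C=1$ forces $w_1=w_0=w_s=1$, and equality in the Schwarz inequality makes $\beta_4$ parallel to $\alpha_4$. The value $C=1$ therefore \emph{implies} pure four-quark production with a single hidden-strange configuration.

A small $C$ excludes the tetraquark nonet but not every four-quark state, because $w_1=w_0=w_s=1$ is always allowed. More can be said in the usual scheme of one $q\bar q$ nonet mixing with one tetraquark nonet. There $\chi_1=\chi_s=0$ and $\beta_4$ is parallel to $\alpha_4$, so the inequality becomes the identity
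\begin{equation}
C=w_1w_s .
\end{equation}

The known rule is recovered as a special case. In the SU(3) limit, the matrix of overlaps between the nine sources has an octet eigenvalue $N_u$ and a singlet eigenvalue, which we write as $rN_u$. Each diagonal source has singlet amplitude $1/\sqrt3$. Hence $N_d=N_s=(r+2)N_u/3$ and $K=(r-1)N_u/3$. This gives $R=(2r+1)/3$ and
\begin{equation}
C=\frac{(R-1)^2}{R+1}\qquad\mbox{(SU(3) limit)} .
\label{su3}
\end{equation}
The values $R=1$ and $R=3$ correspond to the two cases of Eq.~(\ref{rule}). The condition $C\le\mu$ now reads $1/3\le R\le3$. In the symmetry limit, 3 is thus the largest value of $R$ for any state of up to four quarks obeying (ii). For intermediate values, Eqs.~(\ref{bounds}) and (\ref{su3}) turn $R$ into lower bounds on the four-quark fractions.

The fractions $w$ refer to the produced states. They also constrain an individual meson, to the extent that it is narrow enough to be treated as a normalized state. Let $a_0^-$ carry a fraction $z$ of $N_u$, the rest going for example into $a_0(1450)$. Write its four-quark probability as $P=\sin^2\omega$, and write $w_1=\sin^2\tau$, with both angles in $[0,\pi/2]$. Applying the Schwarz inequality to $\langle a_0^-|\Phi_u\rangle$, separately in the four-quark sector and in its complement, gives
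\[
\sqrt z\le\sin\omega\sin\tau+\cos\omega\cos\tau=\cos(\omega-\tau).
\]
Thus $\omega\ge\tau-\arccos\sqrt z$. Since $w_1\ge C$, it follows that
\begin{equation}
\sqrt P\ \ge\ \sqrt{zC}-\sqrt{(1-z)(1-C)} .
\label{prob}
\end{equation}
The same bound holds for $f_0$, with $z$ its share of $N_s$. For instance, $C=0.8$ and $z=0.9$ would imply $P\ge1/2$. For $R\ge1$ and $z+C\ge1$, the $a_0$ bound is attained by taking $w_1=C$ and placing $a_0^-$ in the plane of the two Fock components of $\Phi_u$.

Information on $z$ is indispensable. Consider the orthonormal states
\begin{align*}
a_0^-&=\sqrt{1-\lambda}\,|d\bar u\rangle+\sqrt\lambda\,|d\bar u\,s\bar s\rangle ,\\
f_0&=\sqrt{1-\lambda}\,|s\bar s\rangle+\sqrt\lambda\,|n\bar n\,s\bar s\rangle ,\\
\sigma&=\sqrt{1-\lambda}\,|n\bar n\rangle+\sqrt\lambda\,[ud][\bar u\bar d],
\end{align*}
and let the vertex produce only tetraquarks. All amplitudes for the light mesons are then $\sqrt\lambda$ times their tetraquark values. No ratio of them can detect that $P=z=\lambda$ may be tiny. This confirms the negative remark of Ref.~\cite{WL} for the light mesons alone. Equation~(\ref{prob}) shows how it is overcome once the heavier scalars are included.

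Although SU(3) breaking does not change Eq.~(\ref{rule}), three other effects can. We bound them in turn, now taking isospin to be conserved in the final state as well.

The first is the finite range of masses and channels which can be measured. Let $\epsilon_1$, $\epsilon_0$ and $\epsilon_s$ be the omitted fractions of $N_u$, $N_0$ and $N_s$, and let $C_W$ be the ratio computed from the measured range. The omitted part of $\langle\Phi_s|\Phi_0\rangle$ is at most $\sqrt{\epsilon_0\epsilon_sN_0N_s}$ in modulus. Dividing by $\sqrt{N_uN_s}$ gives
\begin{equation}
\left|\sqrt{(1-\epsilon_1)(1-\epsilon_s)\,C_W}-\sqrt C\right|\le\sqrt{R\,\epsilon_0\epsilon_s}.
\label{window}
\end{equation}
If each omitted fraction is at most $20\%$, the two-quark picture gives $C_W\le1/16$. A tetraquark nonet with $R\le4$ gives $C_W\ge0.36$. The pictures remain separated.

The second effect is an additional energy dependence of the vertex. Suppose that the measured amplitudes are $\sqrt{g(E)}$ times those obeying (i)--(iii), with a common factor satisfying $|g-1|\le\delta<1$. Each $N_j$ changes by at most the fraction $\delta$, and $\sqrt2K$ changes by at most $\delta\sqrt{N_0N_s}$. The measured ratio $C'$ therefore obeys
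\begin{equation}
\frac{\sqrt C-\delta\sqrt R}{1+\delta}\le\sqrt{C'}\le\frac{\sqrt C+\delta\sqrt R}{1-\delta}.
\label{weight}
\end{equation}

The third effect is annihilation of the source pair at the vertex, which violates (ii). It leaves $\Phi_u$ unchanged and adds isoscalar vectors to $\Phi_0$ and $\Phi_s$. Let their relative norms be at most $\eta<1$. We have $\sqrt C=\sqrt R\cos\vartheta$, where $\vartheta\in[0,\pi/2]$ is the angle between the rays of $\Phi_0$ and $\Phi_s$. The correction to $\Phi_s$ turns its ray by at most $\arcsin\eta$. Since $|\cos\vartheta'-\cos\vartheta|\le\sin|\vartheta'-\vartheta|$ on $[0,\pi/2]$, this changes $\sqrt C$ by at most $\eta\sqrt R$. The correction to $\Phi_0$ changes it by at most the same amount. Hence
\begin{equation}
\bigl|\sqrt{C'}-\sqrt C\bigr|\le2\eta\sqrt R .
\label{ozi}
\end{equation}

We have no first-principles bound on $\eta$, and Zweig rule violation can be large in the scalar channel. This limitation cannot be removed by another choice of flavor ratio. In the SU(3) limit, a $q\bar q$ nonet whose singlet amplitude is doubled by annihilation has $r=4$, and so has the same matrix of overlaps as a tetraquark nonet. Some form of (ii) is needed for any test of this kind, including $R$.

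Experimentally, the $N_j$ follow directly from Eq.~(\ref{rate}), whereas $K$ also requires phases. The rates alone give
\[
|K|\le\sum_h\int dE\,|F_s^h||F_d^h| ,
\]
and an upper limit on $C$ below 1 obtained in this way would exclude the tetraquark nonet.

The phases are restricted by unitarity and time reversal. For the vector of isoscalar amplitudes these give $F_j={\cal S}F_j^*$, where ${\cal S}$ is the symmetric strong S-matrix~\cite{Watson}. Writing ${\cal S}=UU^T$ with $U$ unitary, we find that $v_j=U^\dagger F_j$ is real, and $K=\int dE\,v_s\cdot v_d$. In the elastic $\pi\pi$ region, the spectrum fixes $v_j$ up to a sign, which can change only at a zero of the amplitude. In the coupled $\pi\pi$--$K\bar K$ region, the two rates fix $|v_j|^2$ and $|(Uv_j)_1|^2$. The latter is a quadratic form in $v_j$ with eigenvalues $(1\pm|{\cal S}_{11}|)/2$. For ${\cal S}_{11}\neq0$, the rates and the scattering data thus determine $v_j$ at each energy up to finitely many choices.

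For narrow mesons which exhaust the sums, the result takes a simple form. With $\Gamma'=d\Gamma/dp$ at a common $p$, define for $S=\sigma,f_0$
\[
X_S^2=\frac{2\,\Gamma'(D^+\to Sl^+\nu)}{\Gamma'(D^0\to a_0^-l^+\nu)}\;
\frac{\Gamma'(D_s^+\to Sl^+\nu)}{\Gamma'(D_s^+\to\sigma l^+\nu)+\Gamma'(D_s^+\to f_0l^+\nu)} .
\]
The amplitudes are real, so $\sqrt C=|X_\sigma\pm X_{f_0}|$. Equation~(\ref{rule}) then requires
\begin{equation}
\begin{array}{ll}
X_\sigma=X_{f_0}&\mbox{two-quark},\\[2pt]
X_\sigma+X_{f_0}=1\quad\mbox{or}\quad|X_\sigma-X_{f_0}|=1\qquad&\mbox{tetraquark nonet}.
\end{array}
\end{equation}
These relations involve five rates and no mixing angle or form factor. At the level of zero-width amplitudes, they can also be obtained by eliminating the parameters from the mixing formulas of Ref.~\cite{Hsiao}, before the SU(3) relation is imposed there.

BESIII has observed $D^0\to a_0^-e^+\nu$~\cite{BES18}, $D^+\to\sigma e^+\nu$~\cite{BES19} and $D_s^+\to f_0l^+\nu$~\cite{BES24}. For $D^+\to f_0e^+\nu$ and $D_s^+\to\sigma e^+\nu$, the same papers give upper limits. These branching fractions are integrated over the recoil and depend on a decomposition into resonances. They cannot be inserted into Eq.~(\ref{closure}), and we quote no value of $C$.

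What is needed are the S-wave $\pi\pi$, $\pi\eta$ and $K\bar K$ spectra in bins of $p$. The condition $q^2\ge0$ limits the mass to $s\le M(M-2p)$. In $D^+$ decays this reaches $1.2$, $1.4$ and $1.6$~GeV for $p=0.55$, $0.40$ and $0.25$~GeV. The factor $p^4$ in Eq.~(\ref{rate}) makes the wider ranges demanding in statistics.

The decays of $B^-$, $\bar B^0$ and $\bar B_s^0$ into $J/\psi X$ supply the same three sources. In these decays $p$ is tied to the mass of $X$. Their use requires the further assumptions that the vertex varies slowly with $p$ and that the $J/\psi$ does not rescatter.

In conclusion, we have extended the L\"u--Wang test to arbitrary SU(3) breaking, finite widths and mixed states. Under assumptions (i)--(iii), the overlap $C$ is 0 for two-quark mesons and 1 for a tetraquark nonet. For a general mixture, Eq.~(\ref{region}) contains all that $R$ and $C$ can tell about the four-quark fractions, and Eq.~(\ref{prob}) converts a measurement into a minimum four-quark probability of $a_0$ or $f_0$. The theoretical uncertainty which remains lies in the description of the weak vertex, above all in the Zweig rule.

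\end{document}
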